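# Weak Hopf surgery invariants by changing the value of a loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfeiffer constructed an invariant of closed 3-manifolds from a coribbon weak Hopf algebra with a suitable integral. It contains the Hennings–Kauffman–Radford and Reshetikhin–Turaev invariants. We give a short proof of his theorem under weaker hypotheses. Isotopy invariance is inherited from the Reshetikhin–Turaev functor of a single comodule. Independence of orientations follows from the surgery moves, so his antipode condition can be dropped.

## 1. The theorem

Let $H$ be a coribbon weak Hopf algebra, of any dimension, over any field $k$. Write $\Delta x=x'\otimes x''$. Let $\nu$ be the ribbon form and $w$ the copivotal form, with convolution inverses $\bar\nu$ and $\bar w$. Let $\mathcal M^H$ be the category of finite-dimensional right comodules. Its unit $\mathbf 1$ need not be simple.

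For a framed link $L\subset S^3$, let $m$ be the number of components, $\sigma$ the signature of the linking matrix, and $M_L$ the result of surgery. Fix $\beta,\gamma\in k^\times$ and put $\alpha=\gamma^2/\beta$.

**Theorem.** *Suppose that $\ell\in H$ satisfies*
$$\ell''\otimes\ell'=\ell'\otimes S^2(\ell''),\tag{Q}$$
$$\bar\nu(x\ell)=\alpha\,\varepsilon(x),\qquad \nu(x\ell)=\beta\,\varepsilon(x)\qquad(x\in H).\tag{T}$$
*Then the generalized Hennings–Kauffman–Radford evaluation $\langle L\rangle$ defined by $\ell$ is an isotopy invariant of unoriented framed links, and*
$$I(M_L)=\beta^{\sigma}\gamma^{-\sigma-m-1}\langle L\rangle\in\operatorname{End}_{\mathcal M^H}(\mathbf 1)$$
*is an invariant of closed connected oriented 3-manifolds.*

Pfeiffer's main theorem [P, Theorem 5.1] has the same conclusion. It assumes (Q) and three further conditions:

- $\ell$ is a left integral: $x\ell=\varepsilon_t(x)\ell$.
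- $\nu(x')\bar\nu(\varepsilon_t(x'')\ell)=\alpha\nu(x)$ and $\bar\nu(x')\nu(\varepsilon_t(x'')\ell)=\beta\bar\nu(x)$.
- $\ell$ is $S$-compatible: $S$ fixes $\bar w(\ell')\ell''$.

Cancel the invertible convolution factors $\nu$ and $\bar\nu$ in the second condition and apply the first. This gives (T), so our theorem contains his.

### Previous proofs

For Hopf algebras the invariant is due to Hennings [H] and Kauffman–Radford [KR]. They place algebra elements, or *beads*, on a diagram, as in Lawrence's universal invariant [La]. They verify the diagram moves from the Hopf algebra axioms and treat orientations using the antipode.

Pfeiffer's is the only proof I know for general weak Hopf algebras. It constructs $\langle L\rangle$ using universal coends, three partial-trace computations and an induction over components [P, 4.2–4.8]. For independence of the diagram it refers to the Hopf algebra proofs.

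Lyubashenko [Ly] and Virelizier [V] unify the two classical invariants differently, through a braided Hopf algebra structure on a coend whose existence they assume. De Renzi, Geer and Patureau-Mirand [DGP] work with finite-dimensional Hopf algebras. They colour by the regular representation, open the link into a string link, and close it algebraically with the integral.

### What is new

1. **No isotopy move is verified algebraically.** The moves involve only tangles without closed components. On these, the Reshetikhin–Turaev functor of one comodule determines the beads. We need no coend, no opening of the link and no induction over components.
2. **Orientation reversal needs no algebra.** Any component can be unknotted by blow-ups and then blown down, which forgets its orientation.
3. **The hypotheses are weaker.** $S$-compatibility is removed, and integrality is used only through (T).

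Several ingredients are borrowed. Bead categories and their use to prove equivariance appear in [KRS], and the regular colour appears in [DGP]. The expression $\nu(x\ell)$ is also the core of Pfeiffer's Kirby-move calculation. Unknotting by blow-ups is classical [FR], but I know of no earlier use of it to remove the antipode condition.

Section 3 proves the theorem. Section 4 recovers the two classical invariants. No result of [P] is used.

## 2. Standard background

We use the same three published inputs as [P].

### Comodules

The counital maps are $\varepsilon_s(x)=S(x')x''=1'\varepsilon(x1'')$ and $\varepsilon_t(x)=\varepsilon(1'x)1''$. The weak counit axiom [BNS] gives
$$\varepsilon(\varepsilon_s(x)y)=\varepsilon(xy)=\varepsilon(x\varepsilon_t(y)).\tag{1}$$
Write coactions as $v\mapsto v_0\otimes v_1$. The convolution algebra $H^*$ acts on comodules, and on their ordinary tensor products, by
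$$a\cdot(u\otimes\cdots\otimes v)=u_0\otimes\cdots\otimes v_0\;a(u_1\cdots v_1).$$
On a tensor product, the unit $\varepsilon\in H^*$ acts as an idempotent $P$.

By [P09, §5], $\mathcal M^H$ is a ribbon category with the following structure.

- The monoidal product is the image of $P$, and morphisms are tensored by restriction. The unit is $\mathbf 1=\varepsilon_s(H)$, with coaction $\Delta$. The right unit constraint is $x\otimes h\mapsto x_0\varepsilon(x_1h)$, with inverse $x\mapsto x_0\otimes\varepsilon_s(x_1)$.
- The braiding is $u\otimes v\mapsto v_0\otimes u_0\,r(v_1\otimes u_1)$, where $r$ is the universal $r$-form. Its inverse has the same shape. The twist is the action of $\nu$.
- The dual of $W$ is the linear dual, with $\xi_0(v)\xi_1=\xi(v_0)S(v_1)$. For dual bases $e_j,e^j$,
$$\operatorname{ev}(\xi\otimes v)=\xi(v_0)\varepsilon_s(v_1),\qquad \operatorname{coev}(h)=\sum_j(e_j)_0\otimes e^j\,\varepsilon(h(e_j)_1).$$
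- The pivotal isomorphism $W\to W^{**}$ is the action of $w$, and $a\circ S^2=wa\bar w$ for $a\in H^*$.

Put any comodule $X$ to the left of $\operatorname{coev}$ and $\operatorname{ev}$, and absorb $\mathbf 1$ into $X$. By (1), coevaluation becomes
$$x\longmapsto\sum_jP(x\otimes e_j)\otimes e^j.\tag{2}$$
Evaluation becomes $x\otimes\xi\otimes v\mapsto x_0\,\xi(v_0)\,\varepsilon(x_1S(v_1)v_2)$, which is $P$ followed by ordinary contraction. On the monoidal product it is therefore just
$$x\otimes\xi\otimes v\longmapsto\xi(v)\,x.\tag{3}$$
The other two duality maps come from taking $W^*$ in place of $W$ and using the pivotal isomorphism:
$$x\longmapsto\sum_jP(x\otimes e^j)\otimes\bar w\cdot e_j,\qquad x\otimes v\otimes\xi\longmapsto\xi(w\cdot v)\,x.\tag{4}$$

### Tangles

An object of a ribbon category defines a functor $F$ on isotopy classes of framed oriented tangles [RT; T, Chapter I]. Every tangle is a composite of *slices*, each containing one crossing, twist, cup or cap.

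Call a tangle *open* if it has no closed component. Two sliced diagrams of the same link are related by the usual local moves: framed Reidemeister moves, cancellation of a cup with a cap, sliding crossings and twists, and exchanging the heights of distant pieces. We need only that **each move replaces an open block of consecutive slices by an isotopic open block**.

As in [P], the braiding is drawn as a negative crossing, so $\nu$ is the twist of sign $-1$.

### Surgery

Let $U$ be an unknotted component with framing $e=\pm1$. *Blowing down* $U$ deletes it and gives the ribbons through a spanning disc a full twist of sign $-e$. This lowers $m$ by $1$ and $\sigma$ by $e$.

Every closed connected oriented 3-manifold is some $M_L$ [Li]. Two links give the same oriented manifold exactly when they are related by isotopies, blow-downs and their inverses, called blow-ups [FR].

## 3. Proof of the theorem

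### Step 1. Change the value of a loop

Choose a finite-dimensional subcoalgebra $V\subset H$ containing $\ell$. It is a comodule under $\Delta$. Let $A\subset\operatorname{End}_k(V)$ be the image of $H^*$, and put
$$t(a)=(a\bar w)(\ell)=\varepsilon(a\bar w\cdot\ell).$$
The last expression shows that $t$ is defined on $A$. Applying $a\bar w\otimes b$ to both sides of (Q) shows that (Q) is equivalent to $t(ba)=t(ab)$. In particular,
$$t(wa)=a(\ell).\tag{5}$$

For a word $p$ in the signs $\pm$, let $V^p$ be the corresponding ordinary tensor product of copies of $V^+=V$ and $V^-=V^*$. Put $E_p=\mathbf 1\otimes V^p$.

A *wiring* $p\to q$ is a matching of the endpoints into oriented arcs, as given by an open tangle. Place an operator on $\mathbf 1$, and an operator on $V$ (a bead) on each arc. Ordinary tensor contraction then gives a map $E_p\to E_q$. For a fixed wiring this is an isomorphism
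$$\operatorname{End}_k(\mathbf 1)\otimes\operatorname{End}_k(V)^{\otimes\,\text{arcs}}\;\cong\;\operatorname{Hom}_k(E_p,E_q),\tag{6}$$
since it only reorders tensor factors.

A *beaded map* is a wiring together with a map in the image of $\operatorname{End}_k(\mathbf 1)\otimes A^{\otimes\,\text{arcs}}$. By (6), the wiring and the linear map determine the tensor of beads.

To compute the composite $f\circ g$ of beaded maps, one composes the operators on $\mathbf 1$, glues the wirings and multiplies the beads along each strand. A closed loop with bead product $a$ contributes the scalar $\operatorname{tr}_V(a)$.

**Define $f\bullet g$ by the same rule, with $t(a)$ in place of $\operatorname{tr}_V(a)$.**

This is well defined because $t$ is linear and cyclic. It is associative, because both bracketings of a triple product give the same arcs and loops, carrying the same beads in the same order. By construction,
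$$f\bullet g=f\circ g\quad\text{if the gluing creates no loop.}\tag{7}$$

### Step 2. Isotopy invariance

Colour all strands by $V$, and keep an extra factor $\mathbf 1$ on the far left. An open tangle $T\colon p\to q$ then gives a comodule map $F(T)\colon PE_p\to PE_q$. Put
$$Z(T)=F(T)\circ P\colon E_p\to E_q.$$
Then $Z(T_2T_1)=Z(T_2)\circ Z(T_1)$ whenever $T_2T_1$ is open.

*The map $Z(T)$ is beaded for the wiring of $T$.* Indeed, a multilinear form on finite-dimensional spaces is a finite sum of products of linear forms. Also, $a\in H^*$ acts on $V^*$ by the transpose of the action of $a\circ S$ on $V$. Hence the formulas for crossings and twists are beaded, as is the action of any $a\in H^*$ on $E_p$. This includes $P$. Cups and caps are then beaded by (2)–(4). Composing the slices of an open tangle proves the claim.

Cut a diagram of a framed oriented link into open tangles, $L=T_N\cdots T_1$, and define
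$$\langle L\rangle=Z(T_N)\bullet\cdots\bullet Z(T_1)\in\operatorname{End}_k(\mathbf 1).$$
By (7), the $\bullet$-product over any open block $T$ of consecutive slices is $Z(T)$. Both $Z(T)$ and its wiring depend only on the isotopy class of $T$. So neither further cutting nor a local move changes $\langle L\rangle$, and it is an isotopy invariant.

The action of $a\in H^*$ commutes with each $Z(T_i)$ under $\circ$. By (7) it does so under $\bullet$, and by associativity it commutes with $\langle L\rangle$. Thus $\langle L\rangle$ is a comodule map.

*This is Pfeiffer's evaluation.* The formulas of Section 2 use only the coaction of a colour $W$, so the same linear forms serve as beads for every $W$. A loop coloured by $W$ contributes
$$\operatorname{tr}_W(a)=(a\bar w)(T_W),\tag{8}$$
where the dual quantum character $T_W\in H$ is defined by $a(T_W)=\operatorname{tr}_W(aw)$. Definition 4.8 of [P] evaluates $L$ with a formal colour and replaces each occurrence of its dual quantum character by $\ell$. This replaces (8) by $t(a)$, which is our rule.

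### Step 3. Blowing down

**Claim.** *Let the oriented link $L$ be obtained from the oriented link $L'$ by blowing down a component $U$ of framing $e$. Then $\langle L'\rangle=\alpha\langle L\rangle$ if $e=1$, and $\langle L'\rangle=\beta\langle L\rangle$ if $e=-1$.*

Take a full twist of sign $e$ on $n+1$ ribbons and close the last ribbon on the right. The result is an $e$-framed unknot around $n$ ribbons that carry a full twist of sign $e$. Up to isotopy, a blow-down therefore replaces this tangle by $n\ge0$ parallel ribbons.

Move the tangle to the left edge of the diagram. Turning the spanning disc over if necessary, we may assume that the twisted ribbon belonging to $U$ has sign $+$. Let $p$ be the sign word of the $n$ ribbons, and $q$ that of the strands further right. Both words are arbitrary.

Let $e=-1$. Cut this horizontal strip into two open tangles: $B$ creates a pair of strands and applies the full twist, and $C$ closes the pair. The twist may be taken to include the factor $\mathbf 1$ on the left. By (2) and (4), $Z(B)=\tilde B\circ P$ and $Z(C)=\tilde C\circ P$, where
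$$\tilde B(x\otimes y)=\sum_j\bigl(\nu\cdot(x\otimes e_j)\bigr)\otimes e^j\otimes y,\qquad \tilde C(x\otimes v\otimes\xi\otimes y)=\xi(w\cdot v)\,x\otimes y$$
for $x\in E_p$ and $y\in V^q$. Both maps are beaded. Since $P\bullet Z(B)=Z(B)$, we have
$$Z(C)\bullet Z(B)=\tilde C\bullet\tilde B\bullet P.$$
The single loop carries the beads $w$ and $z\mapsto\nu(x_1z)$, where $x_1$ is the product of the coaction legs of the factors of $x$. So (5) gives
$$(\tilde C\bullet\tilde B)(x\otimes y)=x_0\,\nu(x_1\ell)\otimes y.\tag{9}$$
By (T) this equals $\beta\,Px\otimes y$. Hence $Z(C)\bullet Z(B)=\beta P$, which is $\beta$ times the value of the trivial strip.

For $e=1$, replace $\nu$ and $\beta$ by $\bar\nu$ and $\alpha$. This proves the claim.

### Step 4. Orientations and normalization

Let $K$ be a component of an oriented link $L$. A blow-up around the two strands at a self-crossing of $K$ can switch that crossing. A blow-up around one strand changes the framing by $\pm1$. So a sequence of blow-ups turns $K$ into an unknot of framing $+1$. Orient the new components arbitrarily, and blow down $K$ to obtain an oriented link $L''$. By Step 3,
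$$\alpha^i\beta^j\langle L\rangle=\alpha\langle L''\rangle,$$
where $i$ and $j$ count the positive and negative blow-ups. None of $i$, $j$ and $L''$ depends on the orientation of $K$. Since $\alpha\beta\ne0$, neither does $\langle L\rangle$.

Finally, a positive blow-up multiplies $\beta^\sigma\gamma^{-\sigma-m-1}$ by $\beta\gamma^{-2}=\alpha^{-1}$, and a negative one multiplies it by $\beta^{-1}$. These factors cancel those of Step 3. By the Fenn–Rourke theorem, $I$ depends only on $M_L$. ∎

**Remark.** The hypotheses are strictly weaker than Pfeiffer's. Let $H=\mathbb C[z^{\pm1}]$ with $z$ group-like, and let $\zeta$ be a primitive cube root of unity. Put $r(z^a\otimes z^b)=\zeta^{ab}$ and $\nu(z^a)=\zeta^{a^2}$. Then $\ell=1+z+z^2$ satisfies (Q) and (T), with $\beta=1+2\zeta$ and $\alpha=1+2\zeta^{-1}$. It is neither an integral nor $S$-compatible.

## 4. The two classical invariants

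### Hennings–Kauffman–Radford

Let $A$ be a finite-dimensional unimodular ribbon Hopf algebra, with pivot $g$, ribbon element $v$ and right integral $\lambda\in A^*$. Assume, as in [KR], that $\lambda(v)\lambda(v^{-1})\neq0$. The standard identities for $\lambda$ are [Ra; KR]
$$\lambda(ab)=\lambda(S^2(b)a),\qquad\lambda(Sa)=\lambda(g^2a).$$

Take $H=V=A^*$ and $\ell=\lambda\circ S$, so that $w=g$ and $\nu=v^{-1}$. The first identity gives (Q). Since $x\ell=\varepsilon(x)\ell$, condition (T) holds with $\alpha=\lambda(v)$ and $\beta=\lambda(v^{-1})$.

Here $\mathbf 1=k$ and $P=\mathrm{id}$. The beads are the $R$-matrix or its inverse at crossings, and $g^{\pm1}$ at the extrema (4). Loops are evaluated by
$$t(a)=\lambda(g^2ag^{-1})=\lambda(ga).$$
This is the Hennings–Kauffman–Radford rule. Thus, for $\gamma^2=\alpha\beta$, the invariant $\gamma I$ is theirs, normalized to be $1$ on $S^3$.

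### Reshetikhin–Turaev

Every modular category over $k$ is ribbon equivalent to some $\mathcal M^H$ [P09]. Let $H$ be any coribbon weak Hopf algebra for which $\mathcal M^H$ is modular. Let $V_j$ be its simple objects, with dimensions $d_j\neq0$ and twist eigenvalues $\nu_j$. Then $H^*=\prod_j\operatorname{End}_k(V_j)$. As in [P, Corollary 5.7], take
$$\ell=\sum_jd_jT_{V_j}.$$

By (8), $t=\sum_jd_j\operatorname{tr}_{V_j}$. This is a trace, so (Q) holds. Expanding $t$ on each loop gives
$$\langle L\rangle=\sum_{j_1,\dots,j_m}d_{j_1}\cdots d_{j_m}\,F(L;V_{j_1},\dots,V_{j_m}),\tag{10}$$
which is the Reshetikhin–Turaev sum. We now check (T), and also Pfeiffer's stronger hypotheses.

**$S$-compatibility.** The element $\bar w(\ell')\ell''$ is the sum of the characters of the $V_j$, weighted by $d_j$. The antipode fixes it, because duality permutes the $V_j$ and preserves dimensions.

**Integrality.** We use the dual-pair argument of [BNS, §3]. Let $c\in H^*$ act on $\mathbf 1$ by $h\mapsto\varepsilon(h)1$, and by zero on the other simple objects.

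The monoidal product of $V_i^*$ and $V_j$ contains $\mathbf 1$ with multiplicity $\delta_{ij}$. For $i=j$, the projector onto it is $d_j^{-1}\,\overline{\operatorname{coev}}\circ\operatorname{ev}$, where $\overline{\operatorname{coev}}$ is the right coevaluation. Section 2 gives
$$\varepsilon\bigl(\operatorname{ev}P(\xi\otimes v)\bigr)=\xi(v_0)\varepsilon(S(v_1)v_2)=\xi(v),\qquad \overline{\operatorname{coev}}(1)=\sum_ae^a\otimes\bar w\cdot e_a.$$
Hence
$$c\cdot(\xi\otimes v)=\delta_{ij}\,d_j^{-1}\,\xi(v)\sum_ae^a\otimes\bar w\cdot e_a.$$
Write $[\xi|u]=\xi(u_0)u_1$ for matrix coefficients. Pairing the last identity with $u\in V_i$ and $\eta\in V_j^*$ gives
$$c\bigl(S([\xi|u])\,[\eta|v]\bigr)=\delta_{ij}\,d_j^{-1}\,\xi(v)\,\eta(\bar w\cdot u).\tag{11}$$
Matrix coefficients identify $H$ with $\bigoplus_jV_j^*\otimes V_j$, and $S$ is bijective. So the form $(y,z)\mapsto c(yz)$ is nondegenerate.

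Substituting $T_{V_j}=\sum_a[e^a|w\cdot e_a]$ in (11) gives $c(S([\xi|u])\ell)=\xi(u)$. That is, $c(y\ell)=\varepsilon(y)$ for all $y$. By (1),
$$c(yx\ell)=\varepsilon(yx)=\varepsilon(y\varepsilon_t(x))=c(y\varepsilon_t(x)\ell).$$
Nondegeneracy now gives $x\ell=\varepsilon_t(x)\ell$.

**Condition (T).** Put $\beta=\sum_jd_j^2\nu_j$ and $\alpha=\sum_jd_j^2\nu_j^{-1}$. Evaluate the $(-1)$-framed unknot both by (10) and by (9), whose derivation did not use (T). This gives $1'\nu(1''\ell)=\beta1$. Therefore
$$\nu(x\ell)=\nu(\varepsilon_t(x)\ell)=\varepsilon(1'x)\,\nu(1''\ell)=\beta\,\varepsilon(x).$$
The same argument applies to $\bar\nu$ and $\alpha$.

**Normalization.** The Gauss sums of a modular category satisfy $\alpha\beta=\sum_jd_j^2\neq0$ [T, §§II.2–II.3]. This is the only use of the invertibility of the $S$-matrix. Take $\gamma=\mathcal D$, the square root of $\sum_jd_j^2$ chosen in the definition of the Reshetikhin–Turaev invariant. By (10),
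$$I(M_L)=\beta^\sigma\mathcal D^{-\sigma-m-1}\langle L\rangle$$
is then exactly that invariant, as defined in [T, §II.2].
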